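\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\SL}{\operatorname{SL}}
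\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ad}{\operatorname{ad}}

\title{Approximation of symplectic germs by automorphisms of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a group of symplectic automorphisms of a K3 surface that contains translations of infinite order along two genus one fibrations. We prove that, unless it comes from the Kummer construction, this discrete group approximates every holomorphic germ preserving the $2$-form, uniformly on a neighborhood and at any finite number of points at once. The points must lie in an open set of full measure; on almost every surface of degree $(2,2,2)$ in $\bP^1\times\bP^1\times\bP^1$ they are arbitrary. We deduce that the topological dynamics of the group determines the complex structure up to conjugation. We also show that the $(2,2,2)$-surfaces with unbounded fixed point multiplicities are dense.
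\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface with holomorphic $2$-form $\Omega$. A holomorphic map or germ is \emph{symplectic} if it preserves $\Omega$. Let $\Gamma$ be a group of symplectic automorphisms of $X$, and let $\varphi_1,\dots,\varphi_n$ be germs of holomorphic maps to $X$ at distinct points $p_1,\dots,p_n\in X$. We say that these germs are \emph{approximated by $\Gamma$} if there are neighborhoods $V_i$ of $p_i$ and a single sequence $\gamma_k\in\Gamma$ such that
\[ \gamma_k\longrightarrow\varphi_i\quad\text{uniformly on $V_i$, for every $i$.} \]
The germs are then symplectic.

The group $\Gamma$ is countable and acts faithfully on the lattice $H^2(X,\bZ)$, so one might expect it to have few limits. Two results show that it can have some. Hashimoto and Takada \cite{HT} found a K3 surface and a point $p$ at which nontrivial automorphisms agree with the identity to any order. They concluded that the multiplicities $\nu_p(\gamma)$ of $p$ as an isolated fixed point are unbounded. Filip and Tosatti \cite{FT}, following Rebelo and Roeder \cite{RR}, found a nonempty open set of $(2,2,2)$-surfaces on which nontrivial automorphisms converge to the identity on an open subset. Both constructions take iterated commutators near a special fixed point. They lead to the question of which germs are approximated by $\Gamma$, and on which surfaces.

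We study it for the following groups. A \emph{twist} along a genus one fibration $\pi:X\to\bP^1$ is an automorphism of infinite order that maps each smooth fiber to itself by a translation. We assume that $\Gamma$ contains twists along two distinct fibrations. In the terminology of \cite{Can,CD2}, this says that $\Gamma$ is non-elementary and contains a parabolic element.

\begin{example}\label{ex:Wehler}
Let $\cW$ be the space of smooth surfaces of degree $(2,2,2)$ in $\bP^1\times\bP^1\times\bP^1$ whose three projections to $\bP^1\times\bP^1$ are finite. Its members are called \emph{Wehler surfaces}. The projections define involutions $\iota_x,\iota_y,\iota_z$. The product $\iota_y\iota_z$ is a twist along the projection $\pi_x$ to the first factor, and similarly for the other products. We take for $\Gamma$ the group of words of even length. It has no invariant curve \cite[\S2]{CD1}.
\end{example}

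\begin{example}\label{ex:Nikulin}
Suppose that the Picard number $\rho(X)$ is at least $6$ and that $\Aut(X)$ is not virtually abelian. By Nikulin \cite[\S3]{Ni2}, $X$ has a twist. Its fibration is not invariant under $\Aut(X)$, so the group of all symplectic automorphisms satisfies our assumption.
\end{example}

\begin{example}\label{ex:Kummer}
Suppose that $\Gamma$ permutes sixteen disjoint $(-2)$-curves. By \cite{Ni1}, they are the exceptional curves of the Kummer surface of a torus, and $\Gamma$ lifts to affine maps of this torus. The linear parts preserve a lattice, and the translation parts are $2$-torsion points. Hence a sequence in $\Gamma$ that converges uniformly on a nonempty open set is eventually constant.
\end{example}

Is Example \ref{ex:Kummer} the only case with no nontrivial limits, and what are the limits otherwise? Our main theorem answers both questions. Let $U_n\subset X^n$ be the set of points whose orbit under the diagonal action of $\Gamma$ is dense in $X^n$.

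\begin{thmintro}\label{th:A}
Let $\Gamma$ be a group of symplectic automorphisms of a K3 surface $X$ that contains twists along two distinct fibrations. Then exactly one of the following holds.
\begin{enumerate}
\item $\Gamma$ permutes sixteen disjoint $(-2)$-curves. In this case $\rho(X)\geq19$.
\item For every $n\geq1$, the set $U_n$ is open and has full measure. For any $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ in $U_n$, any symplectic germs $\varphi_i:(X,p_i)\to(X,q_i)$ are approximated by $\Gamma$.
\end{enumerate}
\end{thmintro}

Thus (2) holds for every Wehler surface, and for every surface of Example \ref{ex:Nikulin} with $\rho(X)\leq18$. It is an analogue, for a discrete group acting on a compact surface, of the Anders\'en--Lempert theorem for $\Aut(\bC^2)$ \cite{AL}. On a typical Wehler surface, there is no exceptional point at all. Write $\Conf_n(V)$ for the set of $n$-tuples of distinct points of $V$.

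\begin{thmintro}\label{th:B}
For Lebesgue almost every $X\in\cW$, we have $U_n=\Conf_n(X)$ for all $n$. Hence any finitely many symplectic germs with distinct sources and distinct targets are approximated by $\Gamma$.
\end{thmintro}

The orbits of $\Gamma$ on $X$ itself were studied by Cantat \cite{Can} and by Cantat and Dujardin \cite{CD1,CD2,CD3}, and the proof of Theorem \ref{th:B} uses their results. Theorem \ref{th:A} also has a consequence that mentions no approximation.

\begin{thmintro}\label{th:C}
Assume that $\Gamma$ is as in Theorem \ref{th:A}\,(2). Let $h$ be a homeomorphism from $X$ to a complex surface such that $h\gamma h^{-1}$ is holomorphic for all $\gamma\in\Gamma$. Then $h$ is holomorphic or antiholomorphic.
\end{thmintro}

Finally, we return to exact tangency with the identity, which \cite{HT} obtains on a one-parameter family of surfaces. Let $\fm_p$ be the maximal ideal at $p$.

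\begin{thmintro}\label{th:D}
There is a subset of $\cW$, dense in the Euclidean topology, each of whose members has a point $p$ with the following property. For every $k$, some $\gamma\in\Gamma$ has $p$ as an isolated fixed point and satisfies $\gamma_p^*\equiv\id\bmod\fm_p^k$. In particular, $\nu_p(\gamma)$ is unbounded.
\end{thmintro}

The proof of Theorem \ref{th:A} goes as follows. Outside the Kummer case, two fibrations with twists are tangent along a curve that is horizontal for both. Near a suitable point of this curve, Dirichlet's theorem gives a sequence of shrinking boxes on which powers of both twists are close to the identity. After rescaling, words in these powers approximate a large Lie algebra of Hamiltonian vector fields. This yields any finite list of polynomial flows, with any given accuracy, on some small box. An iteration with commutators then turns one such finite list into all flows, with unlimited accuracy, on a box that no longer shrinks.

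\begin{remark}
The use of iterated commutators of maps close to the identity goes back to Ghys \cite{Gh}. Nakai \cite{Na} and Loray and Rebelo \cite{LR} produce flows in the closure of a holomorphic pseudogroup by renormalizing with a contraction, which is not available when volume is preserved. Our substitute, Proposition \ref{prop:iteration}, combines the idea of the Solovay--Kitaev algorithm \cite{DN} with a truncation scheme of Nash--Moser type. Rescaling near a tangency to obtain arbitrary dynamics is familiar from smooth dynamics; see \cite{Tu}. We prove nothing about groups without twists.
\end{remark}

Section \ref{sec:prelim} contains the local arguments. Section \ref{sec:K3} treats twists and their tangencies, and Section \ref{sec:main} proves the four theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is a group of symplectic automorphisms of $X$.

\subsection{Limits and Hamiltonians}\label{ss:limits}
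Let $D_r=\{|x|,|y|\leq r\}\subset\bC^2$, let $\|\cdot\|_r$ be the supremum norm on $D_r$, and let $\bD$ be the interior of $D_1$. For holomorphic functions $F,H$, put
\[ v_H=H_y\partial_x-H_x\partial_y,\qquad \{F,H\}=F_xH_y-F_yH_x, \]
and let $\phi_H^t$, $t\in\bR$, be the flow of $v_H$. A \emph{chart} is a biholomorphism $\psi$ from an open subset of $\bC^2$ to an open subset of $X$ such that $\psi^*\Omega$ is a constant multiple of $dx\wedge dy$. For $\gamma\in\Gamma$, the map $\gamma^\psi=\psi^{-1}\gamma\psi$ preserves $dx\wedge dy$. An estimate of $\gamma^\psi$ on a set includes the assertion that it is defined there.

Let $W\subset\bC^2$ be open. Let $(\psi_n)$ be a sequence of charts such that each compact subset of $W$ lies in the domain of $\psi_n$ for large $n$. A map from an open subset of $W$ to $W$ is a \emph{limit} if it is the locally uniform limit of $\gamma_n^{\psi_n}$ for some $\gamma_n\in\Gamma$. Limits are stable under composition and, by a diagonal argument, under locally uniform convergence. Let $\fg$ be the set of holomorphic functions $H$ on $W$ such that every $\phi^t_H$ is a limit on the open set where the flow stays in $W$ up to time $t$.

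\begin{lemma}\label{lem:Euler}
The set $\fg$ is a real Lie algebra under the Poisson bracket. If $\varepsilon_n>0$ tends to $0$ and $(\gamma_n^{\psi_n}-\id)/\varepsilon_n\to v_H$ locally uniformly on $W$, then $H\in\fg$.
\end{lemma}
\begin{proof}
Suppose that $f_n=\id+\varepsilon_n(v_H+o(1))$ on compact sets. The convergence of Euler's method shows that $f_n^{\lfloor t/\varepsilon_n\rfloor}\to\phi_H^t$ locally uniformly on the domain of $\phi^t_H$. This gives the second assertion. For the first, apply the same fact to $\phi_F^\varepsilon\phi_H^\varepsilon=\id+\varepsilon v_{F+H}+o(\varepsilon)$ and to $\phi_F^{-\varepsilon}\phi_H^{-\varepsilon}\phi_F^\varepsilon\phi_H^\varepsilon=\id+\varepsilon^2v_{\{F,H\}}+o(\varepsilon^2)$.
\end{proof}

We call a chart $\psi$ \emph{flexible} if its domain contains $\bD$ and, for $W=\bD$ and the constant sequence $\psi_n=\psi$, the algebra $\fg$ contains all polynomials.

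\subsection{Commutators and flexibility}
We show here that flexibility follows from finitely many inequalities.

\begin{lemma}\label{lem:estimates}
Let $0<s<r\leq2$. Let $f_j=\id+u_j$, $1\leq j\leq k$, be injective holomorphic maps near $D_r$, and put $S=\sum\|u_j\|_r$. If $S/s$ is smaller than an absolute constant, then the following hold on $D_{r-s}$, with absolute implied constants.
\begin{enumerate}
\item $f_1^{\pm1}\cdots f_k^{\pm1}=\id+\sum\pm u_j+O(S^2/s)$.
\item $f_1^{-1}f_2^{-1}f_1f_2=\id+Du_1\cdot u_2-Du_2\cdot u_1+O(S^3/s^2)$.
\item If $f_1$ preserves $dx\wedge dy$ and $u_1=(a,b)$, then $u_1=v_H+O(S^2/s^2)$, where
\[ H(x,y)=\int_0^1\bigl(y\,a(tx,ty)-x\,b(tx,ty)\bigr)\,dt. \]
\end{enumerate}
\end{lemma}
\begin{proof}
By Brouwer's theorem, $f_j^{-1}$ is defined on $D_{r-\|u_j\|_r}$ and moves points by at most $\|u_j\|_r$. So all intermediate points of the compositions stay in $D_{r-s/2}$, where Cauchy's inequalities bound the derivatives of the $u_j$. Taylor's formula gives (1). It also gives $f_1f_2-f_2f_1=Du_1\cdot u_2-Du_2\cdot u_1+O(S^3/s^2)$. Since the derivative of $(f_2f_1)^{-1}$ is $\id+O(S/s)$, we get (2). For (3), we have $\operatorname{div}u_1=-\det Du_1=O(S^2/s^2)$, and the homotopy formula reads
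\[ u_1-v_H=\Bigl(\int_0^1t\,(\operatorname{div}u_1)(tx,ty)\,dt\Bigr)(x,y).\qedhere \]
\end{proof}

We say that a chart $\psi$ has \emph{property $P(N,r)$} if, for every polynomial $H$ with $H(0)=0$, $\deg H\leq N$ and $\|H\|_r\leq e^{-N}$, there is $\gamma\in\Gamma$ such that
\[ \|\gamma^\psi-\id-v_H\|_r\leq e^{-N-N^{1/3}}. \]

\begin{proposition}\label{prop:iteration}
If $N$ is larger than an absolute constant, then every chart with property $P(N,2)$ is flexible.
\end{proposition}
\begin{proof}
Put $N'=\lfloor3N/2\rfloor$ and $r'=r-N^{-1/2}$, and assume $1\leq r'<r\leq2$. We claim that $P(N,r)$ implies $P(N',r')$ when $N$ is large. Set
\[ \varepsilon=e^{-N},\quad \varepsilon'=e^{-N'},\quad \vartheta=e^{-N^{1/3}},\quad \mu=\varepsilon^2/4,\quad s=1/N. \]
We write $O^*(a)$ for a quantity bounded by $CN^Ca$ with $C$ absolute, and we omit the superscript $\psi$.

\emph{Step 1: doubling the degree.}
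Let $m_1,\dots,m_L$ be the polynomials $\lambda x^Ay^B/r^{A+B}$ with $\lambda\in\{1,\sqrt{-1}\}$ and $1\leq A+B\leq2N-2$. They form a real basis of the polynomials of degree at most $2N-2$ that vanish at $0$, and $L=O^*(1)$. We have
\[ \{x^ay^b,\;x^{A+1-a}y^{B+1-b}\}=\bigl(a(B+1)-b(A+1)\bigr)x^Ay^B. \]
The rectangle $[0,A+1]\times[0,B+1]$ has at least two integer points with $a+b=\lfloor(A+B+2)/2\rfloor$, and the coefficient vanishes for at most one of them. Hence $\mu m_j=\{F,G\}$, where $F$ and $G$ are monomials of degree between $1$ and $N$ with $\|F\|_r,\|G\|_r\leq\varepsilon$.

Apply $P(N,r)$ to $F$ and $G$, and let $\gamma_j$ be the commutator of the two resulting elements. Lemma \ref{lem:estimates}\,(2) and Cauchy's inequalities give
\[ \gamma_j-\id=\mu v_{m_j}+O^*(\vartheta\mu)\quad\text{on }D_{r-s}. \]
By Lemma \ref{lem:estimates}\,(3), there are holomorphic functions $H_j$ with $H_j(0)=0$ such that
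\begin{equation}\label{eq:Hj}
\gamma_j-\id=\mu v_{H_j}+O^*(\mu^2),\qquad H_j=m_j+O^*(\vartheta)\qquad\text{on }D_{r-2s}.
\end{equation}

\emph{Step 2: removing the error in low degrees.}
The number $(r/(r-2s))^{2N}$ is bounded. So the Taylor polynomial of degree $2N-2$ of $H_j-m_j$ has coordinates $O^*(\vartheta)$ in the basis $(m_i)$. Therefore the Taylor polynomials of the $H_j$ form a real basis too, with a transition matrix close to the identity.

Let $H$ be a polynomial with $H(0)=0$, $\deg H\leq N'$ and $\|H\|_{r'}\leq\varepsilon'$. Its coordinates in the basis $(m_i)$ are at most $\varepsilon'\Lambda$, where $\Lambda=(r/r')^{N'}=e^{O(\sqrt N)}$. Hence there are real numbers $c_j=O^*(\varepsilon'\Lambda)$ such that $E=\sum c_jH_j-H$ vanishes to order at least $2N-1$ at $0$. We have $E=O^*(\varepsilon'\Lambda)$ on $D_{r-2s}$. The Schwarz lemma on $D_{r'+s}$, followed by Cauchy's inequalities, yields
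\begin{equation}\label{eq:tail}
\|v_E\|_{r'}=O^*\bigl(\varepsilon'(r'/r)^{2N-1-N'}\bigr)=O^*\bigl(\varepsilon'e^{-\sqrt N/4}\bigr).
\end{equation}

\emph{Step 3: rounding.}
Let $n_j$ be an integer nearest to $c_j/\mu$, and put $\gamma=\gamma_1^{n_1}\cdots\gamma_L^{n_L}$. Then
\[ S=\sum|n_j|\,\|\gamma_j-\id\|_{r-s}=O^*(\varepsilon'\Lambda). \]
By Lemma \ref{lem:estimates}\,(1) and \eqref{eq:Hj}, we have on $D_{r'}$
\[ \gamma-\id=\sum c_jv_{H_j}+O^*(\mu+S\mu+S^2)=v_H+v_E+O^*(e^{-2N}). \]
By \eqref{eq:tail}, the last two terms add up to less than $\varepsilon'\exp(-N'^{1/3})$ when $N$ is large. This proves the claim.

Starting from $(N,2)$, we obtain properties $P(N_k,r_k)$ with $N_k$ growing geometrically. If $N$ is large, then $\sum N_k^{-1/2}<1$, so all $r_k$ exceed $1$ and the induction never stops. Given a polynomial $H\neq0$ with $H(0)=0$, apply $P(N_k,r_k)$ to $\varepsilon_kH$, where $\varepsilon_k=e^{-N_k}/\|H\|_2$. We get elements equal to $\id+\varepsilon_k(v_H+o(1))$ on $D_1$. Lemma \ref{lem:Euler} shows that $H\in\fg$.
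\end{proof}

\subsection{A criterion for the existence of a flexible chart}
The algebra $\fg$ is only a real vector space. The next lemma recovers complex coefficients.

\begin{lemma}\label{lem:jets}
Let $K$ be an infinite set of positive integers, let $c_k\in\bC^*$ for $k\in K$, and let $d\geq1$. For all $y_0$ outside a proper real algebraic subset of $\bC$, the map $f\mapsto(f'(y_0),\dots,f^{(d)}(y_0))$ sends the real span of the $c_ky^k$ onto $\bC^d$.
\end{lemma}
\begin{proof}
Choose $2d$ elements of $K$. Let $\Delta(y,y')$ be the determinant whose column of index $k$ consists of the first $d$ derivatives of $c_ky^k$ and of $\bar c_ky'^k$. It suffices to have $\Delta(y_0,\bar y_0)\neq0$. Expand $\Delta$ along the first $d$ rows. Every term is a monomial in $y,y'$ with nonzero coefficient, by Vandermonde's formula. The term that uses the $d$ largest exponents in the first $d$ rows is the only one of maximal degree in $y$. Thus $\Delta\neq0$, and so $\Delta(y,\bar y)$ does not vanish identically.
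\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(\psi_n)$ be a sequence of charts as in \S\ref{ss:limits}, with $W=\bC^2$. Suppose that $\fg$ contains $c_ky^k$ and $c_kY^k$ for infinitely many $k$, where $c_k\in\bC^*$ and $Y$ is a polynomial with $dy\wedge dY\not\equiv0$. Then there is a flexible chart.
\end{proposition}
\begin{proof}
Fix a large $N$. Choose $q\in\bC^2$ at which $dy\wedge dY\neq0$ and such that Lemma \ref{lem:jets}, with $d=N$, applies to both $y(q)$ and $Y(q)$. Let $\fl_j$ be the real vector space of homogeneous polynomials $P$ of degree $j$ for which some $H\in\fg$ satisfies
\[ H(q+\zeta)=H(q)+P(\zeta)+O(|\zeta|^{j+1}). \]
Let $\ell_1,\ell_2$ be the differentials of $y,Y$ at $q$. For $1\leq j\leq N$, the space $\fl_j$ contains $\bC\ell_1^j$ and $\bC\ell_2^j$. Moreover $\{\fl_j,\fl_2\}\subset\fl_j$, and
\[ \{\ell_1^a\ell_2^b,\ell_2^2\}=2a\{\ell_1,\ell_2\}\,\ell_1^{a-1}\ell_2^{b+1}. \]
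Hence $\fl_j$ contains all homogeneous polynomials of degree $j$.

Let $P=P_1+\dots+P_N$, with $P_j$ homogeneous of degree $j$, and choose $H_j\in\fg$ corresponding to $P_j$. For $\lambda>0$, the function $\sum\lambda^{2-j}H_j$ lies in $\fg$. In the coordinate $\zeta$ given by $\zeta\mapsto q+\lambda\zeta$, its Hamiltonian vector field tends to $v_P$ as $\lambda\to0$. If $\|P\|_2\leq e^{-N}$, then, in the notation of the previous proof, $v_P=O^*(e^{-N})$ on $D_{2+1/N}$. It follows that $\phi_P^1=\id+v_P+O^*(e^{-2N})$ on $D_2$.

Put $\delta=\frac14e^{-N-N^{1/3}}$. The polynomials occurring in $P(N,2)$ form a compact set. Choose finitely many of them whose vector fields are $\delta$-dense on $D_2$ among those of the whole set. Taking first $\lambda$ small and then $n$ large, we can approximate each of the finitely many maps $\phi_P^1$ within $2\delta$ on $D_2$ by an element of $\Gamma$ read in the chart $\zeta\mapsto\psi_n(q+\lambda\zeta)$. This chart has property $P(N,2)$, and Proposition \ref{prop:iteration} applies.
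\end{proof}

\subsection{Words and Lie brackets}
A group commutator approximates a Lie bracket only to first order. We shall need much better accuracy. Write $\exp\xi$ for the time one map of a vector field $\xi$.

\begin{lemma}\label{lem:Malcev}
Given $k,N\geq1$, there are a word $\mathsf w$ in two letters and an integer $M\geq1$ with the following property. For each $r$, there are $C,\theta_0>0$ such that, if $\xi,\eta$ are holomorphic vector fields with $\|\xi\|_{r+1},\|\eta\|_{r+1}\leq\theta\leq\theta_0$, then
\[ \bigl\|\mathsf w(\exp\xi,\exp\eta)-\exp\bigl(M\ad(\eta)^k\xi\bigr)\bigr\|_r\leq C\theta^N. \]
\end{lemma}
\begin{proof}
Work in the free associative $\bQ$-algebra on $A,B$, modulo terms of degree at least $N$. The exponentials of the Lie elements form the rational Malcev completion of the group generated by $e^A$ and $e^B$. Each of them therefore has a positive power in this group \cite[Chapter 6]{Se}. So $e^{M\ad(B)^kA}$ is a word in $e^A,e^B$ for some $M\geq1$. Let $\mathsf w$ be this word read backwards.

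Now let $\xi,\eta$ have norm at most $1$, and replace them by $t\xi,t\eta$ with $t\in\bC$. The two maps in the statement are holomorphic in $t$ and uniformly bounded on $D_r$ for $|t|\leq\theta_0$. Pull-back by $\exp(t\xi)$ has Taylor series $e^{t\xi}$, and pull-back reverses the order of composition. Hence the two maps agree modulo $t^N$, and the Schwarz lemma finishes the proof.
\end{proof}

\section{K3 surfaces and their twists}\label{sec:K3}

From now on, $\Gamma$ contains twists along two distinct fibrations. We refer to \cite{BHPV} for K3 surfaces and for Kodaira's list of singular fibers.

\subsection{Definitions and properties}\label{ss:twists}
The material of this subsection is standard; compare \cite{Can,CD2}. Let $g$ be a twist along $\pi$. Choose a coordinate $w$ near a regular value, and a local section. Flowing from the section along the Hamiltonian vector field of $w$, we uniformize the nearby fibers by coordinates $(z,w)$ such that $\Omega=dz\wedge dw$. Here $z$ is defined modulo a lattice $\bZ\omega_1(w)+\bZ\omega_2(w)$, and
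\[ g(z,w)=(z+t(w),w),\qquad t=\beta_1\omega_1+\beta_2\omega_2, \]
with $t,\omega_1,\omega_2$ holomorphic and $\beta=(\beta_1,\beta_2)$ real analytic with values in $\bR^2$. The form $t(w)\,dw$ is intrinsic up to periods, so it continues analytically along any path of regular values. Differentiating, we get
\begin{equation}\label{eq:kappa}
\omega_1\,d\beta_1+\omega_2\,d\beta_2=\kappa\,dw,\qquad\kappa=t'-\beta_1\omega_1'-\beta_2\omega_2'.
\end{equation}
Thus $d\beta$ is invertible where $\kappa\neq0$, and zero elsewhere. The same holds for any holomorphic one-parameter family of translations of elliptic curves.

For a twist, $\kappa$ does not vanish identically. Otherwise $\beta$ would define a monodromy invariant element of $H_1(F,\bR/\bZ)$, where $F$ is a smooth fiber. Since $b_1(X)=0$, the invariant cycle theorem shows that $H_1(F,\bR)$ has no nonzero invariant vector. So this element, and hence $g$, would have finite order.

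A smooth fiber is \emph{torsion} if $\beta\in\bQ^2$, and \emph{resonant} if $1,\beta_1,\beta_2$ are linearly dependent over $\bQ$. Torsion fibers are dense. Resonant fibers lie over a countable union of real analytic arcs and points. On any other smooth fiber, all orbits of $g$ are dense. In particular, a $g$-periodic curve is contained in a fiber.

If $F_1,F_2$ are the fiber classes of distinct fibrations, then $F_1\cdot F_2>0$. So $X$ is projective, and an automorphism that fixes both classes has finite order. Applying the powers of one twist to another fibration, we see that $\Gamma$ contains twists along infinitely many fibrations. Their fiber classes span a lattice of rank at least $3$, since a hyperbolic plane has only two isotropic lines. It follows that
\begin{equation}\label{eq:rank}
\rho(X)\geq3+\#\cE
\end{equation}
for every finite $\Gamma$-invariant set $\cE$ of irreducible curves. Indeed, these curves are contracted by all the fibrations, so their classes are independent and span a negative definite lattice orthogonal to the fiber classes.

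\begin{lemma}\label{lem:ergodic}
The action of $\Gamma$ on $X^n$ is ergodic for the Lebesgue measure.
\end{lemma}
\begin{proof}
Let $g_1,g_2$ be twists along $\pi_1\neq\pi_2$, and let $\Pi_i:X^n\to(\bP^1)^n$ be the product of $n$ copies of $\pi_i$. For almost every $n$-tuple of fibers, $1$ and the $2n$ coordinates $\beta$ are linearly independent over $\bQ$. So $g_i$ is ergodic on almost every fiber of $\Pi_i$. A bounded invariant function is therefore almost everywhere a function of $\Pi_1$, and also of $\Pi_2$. The map $(\Pi_1,\Pi_2)$ is a local biholomorphism on a connected Zariski open set. By Fubini's theorem, the function is locally constant there almost everywhere, hence constant.
\end{proof}

\subsection{Tangencies between fibrations}
Let $\pi_1\neq\pi_2$ be fibrations along which $\Gamma$ contains twists. A \emph{horizontal tangency} is an irreducible curve on which $d\pi_1\wedge d\pi_2$ vanishes and on which neither $\pi_1$ nor $\pi_2$ is constant.

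\begin{proposition}\label{prop:Kummer}
If no such pair has a horizontal tangency, then $\Gamma$ permutes sixteen disjoint $(-2)$-curves.
\end{proposition}
\begin{proof}
Let $E$ be a general fiber of $\pi_2$, and let $d$ be the degree of $\pi_1|_E$. By assumption, $\pi_1|_E$ is ramified only at points lying on multiple components of fibers of $\pi_1$. For a singular fiber $\sum m_CC$ over $b$, let $m_b$ be the largest multiplicity and $e_b$ the Euler number. Since $\sum m_C\,C\cdot E=d$, the Riemann--Hurwitz formula gives
\[ 2d=\sum_b\sum_C(m_C-1)\,C\cdot E\leq d\sum_b\Bigl(1-\frac1{m_b}\Bigr)\leq d\sum_b\frac{e_b}{12}=2d. \]
Here $1-1/m_b\leq e_b/12$ is read from Kodaira's list. Equality holds exactly for the types $I_0^*,IV^*,III^*,II^*$, for which $(m_b,e_b)=(2,6),(3,8),(4,9),(6,10)$.

So all singular fibers of $\pi_1$ have one of these types, and $E$ meets only their central components. Let $\cE(\pi_1)$ be the set of their other components. It is exactly the set of curves contracted by both $\pi_1$ and $\pi_2$. By symmetry, $\cE(\pi_1)=\cE(\pi_2)$. Since the pair was arbitrary, this set is $\Gamma$-invariant.

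Each singular fiber contributes $e_b-2$ curves, and there are three or four singular fibers. Thus the set has $18$ or $16$ elements, respectively. The first case contradicts \eqref{eq:rank}. In the second, all four fibers have type $I_0^*$, and the sixteen curves are disjoint.
\end{proof}

\subsection{Rescaling along a tangency}

\begin{proposition}\label{prop:rescaling}
If $\pi_1$ and $\pi_2$ have a horizontal tangency, then there is a flexible chart.
\end{proposition}
\begin{proof}
Let $R$ be the tangency, and let $g_i\in\Gamma$ be a twist along $\pi_i$. We write $t_i,\beta^{(i)},\kappa_i$ for the data of \S\ref{ss:twists}.

\emph{Step 1: normal form.}
At all but finitely many points of $R$, both fibers are smooth, $R$ is smooth and transverse to them, and no other component of $\{d\pi_1\wedge d\pi_2=0\}$ passes through the point. Among these points choose $p$ such that $\kappa_1\kappa_2\neq0$ and the fiber of $\pi_1$ is torsion. Replacing $g_1$ by a power, we may assume that it fixes this fiber pointwise.

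Use the coordinates $(z,w)$ attached to $\pi_2$, with $R$ as the section and $p=(0,0)$. Choose the coordinate $u$ on the base of $\pi_1$ so that $u=w$ on $R$. Near $p$, the function $\partial u/\partial z$ vanishes exactly on $R=\{z=0\}$. Hence
\[ u=w+z^me(z,w),\qquad m\geq2,\quad e_0=e(0,0)\neq0. \]
Choose the branch of $t_1$ with $t_1(0)=0$. Then $t_1'(0)=\kappa_1(0)\neq0$. Near $p$, the twist $g_1$ is the time one map of the Hamiltonian $h(z,w)=\int_0^{u(z,w)}t_1$.

We claim that $h(z,0)$ is not a polynomial in $z$. Suppose that it is a polynomial $P$. The restriction of $\pi_1$ to the fiber $w=0$ is a nonconstant elliptic function $f(z)$, and $P'(z)\,dz=f^*(t_1\,du)$ near $0$. Continue this identity to any period $\omega$ of the fiber, along a path that avoids the preimages of the critical values of $\pi_1$. Since $f(\omega)=f(0)$ is a regular value of $\pi_1$ and $df$ vanishes at $\omega$, we obtain $P'(\omega)=0$. So $P'$ has infinitely many zeros and vanishes, which contradicts $t_1\not\equiv0$. Consequently, the set
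\[ K=\{k\geq1\mid\partial_z^kh(0,0)\neq0\} \]
is infinite.

\emph{Step 2: the boxes.}
By Dirichlet's theorem, there are infinitely many $n\geq1$ for which some $a\in\bZ^2$ satisfies $|\beta^{(2)}(0)-a/n|\leq n^{-3/2}$ in the maximum norm. We restrict $n$ to these values. As $\beta^{(2)}$ is a local diffeomorphism at $0$, we have $\beta^{(2)}(w_n)=a/n$ for some $w_n=O(n^{-3/2})$. Then
\[ g_2^n(z,w)=(z+\tau_n(w),w),\qquad\tau_n=nt_2-a_1\omega_1-a_2\omega_2. \]
We have $\tau_n(w_n)=0$. The functions $\tau_n/n$ converge uniformly near $0$ to a function whose derivative at $0$ is $\kappa_2(0)$. Put
\[ \delta=n^{-5/4},\qquad\psi_n(x,y)=(\delta x,\;w_n+\delta^my). \]
The domains of these charts exhaust $\bC^2$. Below, $o(1)$ and $O(\cdot)$ are locally uniform on $\bC^2$ as $n\to\infty$.

In the chart $\psi_n$, we have $g_2^n=\exp\eta_n$, where
\begin{equation}\label{eq:eta}
\eta_n=\delta^{-1}\tau_n(w_n+\delta^my)\,\partial_x=n\delta^{m-1}\bigl(\kappa_2(0)y+o(1)\bigr)\partial_x.
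\end{equation}
Likewise $g_1=\exp\xi_n$, where $\xi_n=v_{H_n}$ and $H_n=\delta^{-m-1}h\circ\psi_n$. Write $u\circ\psi_n=w_n+\delta^m\tilde u_n$. Then $\tilde u_n\to\tilde u=y+e_0x^m$, and
\[ dH_n=\delta^{-1}\bigl(\kappa_1(0)+o(1)\bigr)(w_n+\delta^m\tilde u_n)\,d\tilde u_n. \]
Put $\sigma_n=(|w_n|+\delta^m)/\delta$. After passing to a subsequence, we get
\begin{equation}\label{eq:xi}
\xi_n=\sigma_n\bigl(v_{Q(\tilde u)}+o(1)\bigr),
\end{equation}
where $Q'(\tilde u)=\kappa_1(0)(A+B\tilde u)$ and $|A|+|B|=1$. Both $\sigma_n$ and $n\delta^{m-1}$ are $O(n^{-1/4})$. Let $\fg$ be the Lie algebra of this sequence of charts. By \eqref{eq:xi} and Lemma \ref{lem:Euler}, we have $Q(\tilde u)\in\fg$.

\emph{Step 3: Hamiltonians of high degree.}
Fix $k\in K$. The field $\eta_n$ preserves $dx\wedge dy$, so $\ad(\eta_n)^k\xi_n$ is the Hamiltonian vector field of $\eta_n^k(H_n)$. Since $\tau_n$ depends only on $w$, we have
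\[ \eta_n^k(H_n)=\delta^{-m-1}\bigl(\tau_n^k\,\partial_z^kh\bigr)\circ\psi_n=\varepsilon_n\bigl(c_ky^k+o(1)\bigr), \]
where $\varepsilon_n=n^k\delta^{mk-m-1}$ and $c_k=\kappa_2(0)^k\,\partial_z^kh(0,0)\neq0$. By \eqref{eq:eta} and \eqref{eq:xi}, $\varepsilon_n$ tends to $0$. As it is a fixed power of $n$, there is $N$ with $n^{-N/4}=o(\varepsilon_n)$. Lemma \ref{lem:Malcev} now gives a word $\mathsf w$ and an integer $M\geq1$ such that
\[ \mathsf w(g_1,g_2^n)^{\psi_n}=\id+M\varepsilon_n\bigl(v_{c_ky^k}+o(1)\bigr). \]
Hence $c_ky^k\in\fg$ for all $k\in K$.

The flow $\phi^s$ of $Q(\tilde u)$ preserves $\tilde u$ and sends $x$ to $x+sQ'(\tilde u)$. It consists of polynomial automorphisms of $\bC^2$, all of which are limits. So $\fg$ also contains $c_kY_s^k$ for $k\in K$, where
\[ Y_s=y\circ\phi^s=\tilde u-e_0\bigl(x+sQ'(\tilde u)\bigr)^m. \]
The derivative of $Y_s$ at $s=0$ is $-me_0x^{m-1}Q'(y+e_0x^m)$. It depends on $x$, because $m\geq2$ and $Q'\neq0$. Therefore $dy\wedge dY_s\not\equiv0$ for small $s\neq0$, and Proposition \ref{prop:criterion} applies.
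\end{proof}

\section{Main results}\label{sec:main}

We first pass from flows to germs, by the usual argument of Anders\'en--Lempert theory.

\begin{lemma}\label{lem:germs}
Let $\psi$ be a flexible chart and $V=\psi(\bD)$. Any symplectic germs $\varphi_i:(X,p_i)\to(X,q_i)$ with $(p_i),(q_i)\in\Conf_n(V)$ are approximated by $\Gamma$.
\end{lemma}
\begin{proof}
Identify $V$ with $\bD$, and choose a smooth path $(p_i(t))$ from $(p_i)$ to $(q_i)$ in the connected manifold $\Conf_n(\bD)$. A symplectic germ $\chi$ of $(\bC^2,0)$ is joined to its linear part by $\chi(t\zeta)/t$, and then to the identity inside $\SL_2(\bC)$. So there are piecewise smooth paths of symplectic germs $\varphi_{i,t}$ from $\id$ to $\varphi_i$ with $\varphi_{i,t}(p_i)=p_i(t)$. For a small $a>0$, they are generated by Hamiltonians that are holomorphic near the closed bidiscs $B_i(t)\subset\bD$ of radius $a$ about $p_i(t)$, and piecewise continuous in $t$.

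Decrease $a$ so that, for each $t$, some linear form maps the $B_i(t)$ to disjoint discs. Their union is then polynomially convex. By the Oka--Weil theorem, the $n$ Hamiltonians at time $t$ are approximated on it by a single polynomial. Choose neighborhoods $V_i$ of $p_i$ such that $\varphi_{i,t}(V_i)$ stays within distance $a/2$ of $p_i(t)$. Subdividing the time interval, we see that the map given by $\varphi_i$ on $V_i$ is a uniform limit on $\bigcup V_i$ of compositions of polynomial Hamiltonian flows whose trajectories stay in $\bD$. These compositions are limits, since $\psi$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
In case (1), the bound on $\rho(X)$ is \eqref{eq:rank}, and (2) fails by Example \ref{ex:Kummer}. Suppose that (1) fails. Propositions \ref{prop:Kummer} and \ref{prop:rescaling} give a flexible chart $\psi$. Put $V=\psi(\bD)$.

By Lemma \ref{lem:germs}, the orbit closure of any point of $\Conf_n(V)$ contains $\Conf_n(V)$. By Lemma \ref{lem:ergodic}, it has full measure, so it is $X^n$. Conversely, a dense orbit meets $\Conf_n(V)$. Thus
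\begin{equation}\label{eq:Un}
U_n=\bigcup_{\gamma\in\Gamma}\Conf_n(\gamma V),
\end{equation}
which is open and of full measure. Given germs as in (2), choose $a,b\in\Gamma$ that move $(p_i)$ and $(q_i)$ into $\Conf_n(V)$, and apply Lemma \ref{lem:germs} to the germs $b\varphi_ia^{-1}$.
\end{proof}

For the rest of the paper, $\Gamma$ is as in Theorem \ref{th:A}\,(2). Every subgroup of finite index is then in the same case, because it contains powers of the two twists used in Proposition \ref{prop:rescaling}.

\begin{lemma}\label{lem:complement}
If $\Gamma$ contains a twist along $\pi$, then every smooth nonresonant fiber of $\pi$ lies in $U_1$. The set $X\setminus U_1$ has Hausdorff dimension at most $2$.
\end{lemma}
\begin{proof}
Such a fiber lies in $U_1$ as soon as it meets $U_1$, since $U_1$ is open and invariant. Let $\pi'$ be another fibration with a twist in $\Gamma$. Some smooth nonresonant fiber of $\pi'$ meets $U_1$, hence lies in $U_1$, and it meets every fiber of $\pi$. This proves the first assertion. It follows that the generically finite map $(\pi,\pi')$ sends $X\setminus U_1$ into a product of two countable unions of real analytic arcs and points. This gives the second.
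\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $p\in U_1$. By \eqref{eq:Un}, $p$ lies in the image of $\bD$ under a flexible chart. We read $h$ in this chart, recentered at $p$, and in any holomorphic chart at $h(p)$. If $f$ is a locally uniform limit of elements of $\Gamma$, then $hfh^{-1}$ is a locally uniform limit of holomorphic maps, and so is holomorphic. In particular, for all small $a\in\bC^2$, the maps
\[ S_a(\zeta)=h\bigl(h^{-1}(\zeta)+a\bigr) \]
are holomorphic on a fixed neighborhood of $h(0)$.

We use the smoothing argument of Bochner and Montgomery. Let $\chi$ be a smooth probability density with small support near $0$. The holomorphic map $S=\int S_a\,\chi(a)\,da$ is close to the identity, so it is invertible near $h(0)$. The map $S\circ h(\zeta)=\int h(\zeta+a)\chi(a)\,da$ is smooth. Hence $h$ is smooth near $0$. The identity $h(\zeta+a)=S_a(h(\zeta))$ shows that $Dh$ has constant rank, and this rank is $4$ since $h$ is open.

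Every element of $\SL_2(\bC)$ is approximated by $\Gamma$ near $0$. So the pull-back by $Dh(0)$ of the complex structure of the target commutes with $\SL_2(\bC)$. It is therefore $\pm\sqrt{-1}$. By Lemma \ref{lem:complement}, $U_1$ is connected, so the sign does not depend on $p$. Finally, a closed subset of a complex surface with zero $3$-dimensional Hausdorff measure is removable for locally bounded holomorphic functions \cite{Sh}. Thus $h$ is holomorphic or antiholomorphic on all of $X$.
\end{proof}

Theorem \ref{th:B} will follow from a general criterion.

\begin{proposition}\label{prop:transitive}
Suppose that $U_1=X$, and that the identity is the only holomorphic or antiholomorphic automorphism of $X$ that commutes with a subgroup of finite index in $\Gamma$. Then $U_n=\Conf_n(X)$ for all $n$.
\end{proposition}
\begin{proof}
Fix a metric $d$ on $X$, and let $r$ be a Lebesgue number of the covering of $X$ by the sets $\gamma V$. By \eqref{eq:Un}, every tuple of distinct points with diameter less than $r$ has dense orbit. Put
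\[ Z=\{(p,q)\mid d(\gamma p,\gamma q)\geq r\text{ for all }\gamma\in\Gamma\},\qquad Z_p=\{q\mid(p,q)\in Z\}. \]
The set $Z$ is closed, symmetric and invariant. We claim that it is empty. Suppose not; then every $Z_p$ is nonempty, because all orbits in $X$ are dense.

Each $Z_p$ is finite. Otherwise it would contain arbitrarily large finite subsets of diameter less than $r$. Some $\gamma$ would move one of them to a set that comes within distance less than $r$ of every point of $X$, including $\gamma p$. This contradicts the definition of $Z$.

Next, distinct points $q,q'\in Z_p$ satisfy $d(q,q')\geq r$. Otherwise $(q,q')$ has dense orbit. By compactness, any two points $q_1,q_2\in X$ then lie in a common $Z_{p'}$. Fixing $q_1$, we find that $X$ is the union of the finite sets $Z_{p'}$ over the finitely many $p'\in Z_{q_1}$, which is absurd.

It follows that $p\mapsto\#Z_p$ is bounded and upper semicontinuous. Being invariant, it is constant. So both projections $Z\to X$ are finite coverings. As $X$ is simply connected, each component of $Z$ is the graph of a homeomorphism without fixed points. This homeomorphism commutes with a subgroup of finite index, and by Theorem \ref{th:C} it is holomorphic or antiholomorphic. This contradicts the hypothesis, and the claim is proved.

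We now argue by induction on $n$. Given $(p_1,\dots,p_n)\in\Conf_n(X)$, the induction hypothesis and compactness provide $\gamma_k\in\Gamma$ and $a,b\in X$ such that $\gamma_kp_i\to a$ for $i<n$ and $\gamma_kp_n\to b$. Since $Z$ is empty, some $\gamma$ satisfies $d(\gamma a,\gamma b)<r$. For large $k$, the image of the tuple under $\gamma\gamma_k$ has diameter less than $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We check the two hypotheses of Proposition \ref{prop:transitive}.

\emph{Density of all orbits.}
We use two results of Cantat and Dujardin on the group $\langle\iota_x,\iota_y,\iota_z\rangle$. For $X$ in a dense Zariski open subset of $\cW$, all its orbits are dense outside the union of an invariant finite set and an invariant totally real analytic surface $\Sigma$, either of which may be empty \cite[Theorem 1.1]{CD3}. For very general $X$, it has no finite orbit \cite[Theorem A]{CD1}. If an orbit of this group is dense, then the corresponding $\Gamma$-orbit has a closure with nonempty interior, and is dense by Lemma \ref{lem:ergodic}. So it suffices to show that $\Sigma$ is empty for almost every $X$. By Lemma \ref{lem:complement}, the fibers of $\pi_x,\pi_y,\pi_z$ through any point of $\Sigma$ are singular or resonant.

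We count parameters as in \cite[\S2]{CD1}. Using $\PGL_2(\bC)^3$, move a point $p\in X$ to the origin, and let $f(x,y,z)$ be the equation of $X$. Let $\alpha_x,\alpha_y,\alpha_z$ be the coefficients of $y^2z^2,x^2z^2,x^2y^2$, and take the remaining coefficients in a suitable Zariski open set. The fiber $C_x=\{f(0,y,z)=0\}$ does not depend on $\alpha_y$ or $\alpha_z$. It meets the two axes again at points $(y_1,0)$ and $(0,z_1)$ that do not depend on $\alpha_x$. The translation $\iota_y\iota_z$ of $C_x$ has order two if and only if $(y_1,z_1)\in C_x$. This happens for exactly one value of $\alpha_x$, and $C_x$ is smooth for that value. So $\beta$ is not constant as a function of $\alpha_x$. By \eqref{eq:kappa}, the values of $\alpha_x$ with $C_x$ resonant lie in a countable union of arcs and points. The same holds for $\alpha_y$ and $\alpha_z$.

Hence, outside a proper algebraic subset of the space of pairs $(X,p)$, the pairs with three resonant fibers lie in a countable union of real analytic submanifolds of real codimension at least $3$. For almost every $X$, it follows that $\Sigma$ is contained in the union of a proper algebraic subset of $X$ and a set of Hausdorff dimension at most $1$. Since a totally real surface meets a complex curve in dimension at most $1$, the surface $\Sigma$ is empty.

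\emph{Absence of symmetries.}
For very general $X$, the group $\Aut(X)$ is the free product of the three groups of order two generated by the involutions \cite{CO}. No nontrivial element of it commutes with a subgroup of finite index. Let $h$ be an antiholomorphic automorphism that commutes with such a subgroup. Then $h^2=\id$. Moreover, $h$ commutes with a power of each of the three twists, so it preserves the three fibrations. Thus $h$ is the restriction of a real structure of $(\bP^1)^3$ that preserves the factors. These real structures depend on $9$ real parameters, and each preserves a family of Wehler surfaces of real dimension at most $26$. As $9+26<52=\dim_\bR\cW$, almost every $X$ has no such $h$.
\end{proof}

It remains to prove Theorem \ref{th:D}. Here a tangency replaces the common fixed point of two involutions used in \cite{HT}.

\begin{proposition}\label{prop:multiplicity}
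Let $g_1,g_2\in\Gamma$ be twists along distinct fibrations. Suppose that a torsion fiber of $g_1$ and a torsion fiber of $g_2$ are tangent at $p$. Then, for every $k$, some $\gamma\in\Gamma$ has $p$ as an isolated fixed point and satisfies $\gamma_p^*\equiv\id\bmod\fm_p^k$.
\end{proposition}
\begin{proof}
After taking powers, each $g_i$ fixes its fiber pointwise. The derivatives of $g_1$ and $g_2$ at $p$ have determinant $1$ and fix a common nonzero vector, so they commute. Put $G=\langle g_1,g_2\rangle$, $G_1=[G,G]$ and $G_{k+1}=[G_1,G_k]$. By \cite[Lemma 2.1]{HT}, the elements of $G_k$ are congruent to the identity modulo $\fm_p^{k+1}$. The group $G$ is non-elementary, that is, it contains a nonabelian free group. The same is then true of $G_k$.

By \cite[\S3]{CD1}, a non-elementary group has a maximal invariant curve, possibly empty, and contains an element all of whose periodic curves lie in it. Let $C$ and $\gamma$ be these for $G_k$. Since $G_k$ is normal in $G$, the curve $C$ is $G$-invariant. So each of its components is contained in a fiber of each of the two fibrations. The two fibers through $p$ are irreducible and distinct, so $p\notin C$. Hence $p$ is an isolated fixed point of $\gamma$.
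\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Move a fixed point of $\iota_z$ to the origin. Then every Wehler surface has an equation in the affine space $\mathcal A$ of polynomials $f$ of degree $(2,2,2)$ with $f(0,0,z)=z^2$. Whenever the fibers $x=0$ and $y=0$ are smooth, they are tangent at the origin, since both are tangent to the $z$-axis.

The coordinates $\beta$ of the first fiber depend only on the coefficients of the monomials $y^jz^k$ with $j\geq1$. Those of the second depend only on the coefficients of the monomials $x^jz^k$ with $j\geq1$. Neither is constant, because every smooth curve of degree $(2,2)$ can be put in this form. By \eqref{eq:kappa}, each is a submersion to $\bR^2$ on a dense open set. The two sets of variables are disjoint, so together they give a submersion to $\bR^4$ on a dense open subset of $\mathcal A$. Therefore both fibers are torsion for a dense set of $f\in\mathcal A$, and Proposition \ref{prop:multiplicity} applies to these surfaces. The last assertion follows from $\nu_p(\gamma)\geq\dim\mathcal O_p/\fm_p^k$.
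\end{proof}

\end{document}
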